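\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\renewcommand{\P}{\mathcal P}
\renewcommand{\S}{\mathcal S}
\newcommand{\Q}{\mathcal Q}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\X}{\mathfrak X}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\U}{\mathrm U_1}
\newcommand{\one}{\mathbf 1}
\newcommand{\ee}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Sm}{\S_{\mathrm{mix}}}
\DeclareMathOperator{\spn}{Span}
\DeclareMathOperator{\conv}{Conv}
\DeclareMathOperator{\cone}{Cone}
\DeclareMathOperator{\mix}{Mix}
\DeclareMathOperator{\cl}{cl}
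\DeclareMathOperator{\dist}{dist}

\title{On the existence of exact p-values and e-values\\ for infinite composite hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Which pairs of composite hypotheses admit a p-value that is exactly uniform under the null and has power against every alternative? Zhang, Ramdas and Wang answered this for jointly atomless convex polytopes and left the infinite case open. Allowing external randomization, we give necessary and sufficient conditions for arbitrary hypotheses, and we do the same for bounded pivotal exact e-values. Their conjecture for dominated hypotheses is true for bounded e-values and false without boundedness. Our main result is a formula for the best worst-case power between analytic hypotheses, in terms of countably additive mixtures only. This power exceeds the level if and only if the mixtures of the alternative lie at positive total variation distance from the span of the mixtures of the null. The formula holds for Borel p-values when the null is dominated. It holds for universally measurable p-values, with no domination, if and only if a medial limit exists, as it does under the continuum hypothesis. For one weakly compact convex null and a simple alternative at maximal distance, there is no nontrivial exact Borel p-value, and the existence of a universally measurable one is independent of ZFC.
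\end{abstract}

\noindent\emph{Keywords:} p-values, e-values, similar tests, capacitability, medial limits.

\section{Introduction}\label{sec:intro}

Let $\Pi$ be the set of Borel probability measures on a Polish space $\X$. We observe one draw from an unknown member of $\Pi$, and we test a null $\P\subseteq\Pi$ against an alternative $\Q\subseteq\Pi$, both nonempty.

Suppose that $\P$ and $\Q$ are convex polytopes whose vertices are jointly atomless. Zhang, Ramdas and Wang (2024), cited below as ZRW, proved that an exact and nontrivial p-value then exists if and only if $\Q$ misses the linear span of $\P$. Most statistical models are not polytopes, and many have no reference measure. ZRW therefore posed the first of our questions as an open problem.
\begin{quote}
\textbf{(Q-existence).} For arbitrary $\P$ and $\Q$, when is there an exact and nontrivial p-value, or a pivotal, exact and nontrivial e-value?
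\end{quote}
Under domination, the classical testing criteria use the total variation distance. Without domination, the known general criterion uses finitely additive measures, even when exactness is not required. This leads to the second question.
\begin{quote}
\textbf{(Q-distance).} Without a reference measure, can existence still be read from a total variation distance between countably additive measures?
\end{quote}
The third question is quantitative.
\begin{quote}
\textbf{(Q-power).} What is the largest worst-case power of an exact p-value?
\end{quote}

\noindent\textbf{Terminology.} We follow ZRW, except that we make randomization explicit.
\begin{enumerate}
\item A \emph{statistic} is a real function on $\X$, Borel unless stated otherwise. A \emph{test} is a statistic with values in $[0,1]$. A \emph{randomized} statistic is such a function on $\X\times(0,1)$; its law under $P$ means its law under $P\otimes\U$, where $\U$ is the uniform distribution. A statistic is \emph{pivotal} if all $P\in\P$ give it the same law.
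\item A $[0,1]$-valued $T$ is a \emph{p-variable} if $P(T\le t)\le t$ for all $P\in\P$ and $t\in(0,1)$. It is \emph{exact} if equality always holds. It is \emph{nontrivial} if each $Q\in\Q$ satisfies $Q(T\le t)\ge t$ for all $t\in(0,1)$, strictly for some $t$.
\item A nonnegative $X$ is an \emph{e-variable} if $\E^P[X]\le1$ for all $P\in\P$. It is \emph{exact} if equality always holds, and \emph{nontrivial} if $\E^Q[X]>1$ for all $Q\in\Q$. Its \emph{e-power} under $Q$ is $\E^Q[\log X]$.
\end{enumerate}
We treat two problems together. In the \emph{exact problem}, words in square brackets are to be read, and $\S=\spn\P$. In the \emph{general problem}, they are to be dropped, and $\S=\cone\P$.

\medskip\noindent\textbf{Summary of contributions.}
Theorems~\ref{thm:point} and~\ref{thm:unif} answer \textbf{(Q-existence)} for randomized p-variables and bounded e-variables, with no assumption on $\P$ or $\Q$. They extend Theorems 6.1 and 6.2 of ZRW. Corollary~\ref{cor:conj} and Example~\ref{ex:unbounded} settle Conjecture 6.8 of ZRW. Theorem~\ref{thm:poly} removes joint non-atomicity from their theorem on exact p-variables for polytopes. These results have elementary proofs.

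The main result, Theorem~\ref{thm:power}, answers \textbf{(Q-distance)} and \textbf{(Q-power)}. For analytic hypotheses it gives the optimal power at every level. At level $1/2$ the formula reads
\[
\max_{T\text{ exact}}\ \inf_{Q\in\Q}Q(T\le\tfrac12)=\tfrac12+\tfrac12\dist(\mix\Q,\spn\mix\P),
\]
where $\mix$ denotes the set of all mixtures. The formula holds in ZFC when $\P$ is dominated. For a nondominated null we assume that a medial limit exists and allow universally measurable $T$. Theorem~\ref{thm:sharp} shows that both provisions are necessary.

\medskip\noindent\textbf{Related results.}
For dominated hypotheses, Theorem 6.7 of ZRW characterizes bounded exact e-variables with uniformly positive e-power. It does not treat pivotality or p-variables. We use the numbering of the arXiv version of ZRW throughout.

In the general problem, the theorem of Kraft (1955) and Le Cam treats dominated hypotheses; see Rudloff and Karatzas (2010) for the corresponding duality at a fixed level. Larsson, Ruf and Ramdas (2026) removed domination by closing the convex hulls in the space of finitely additive measures. The general problem in our Theorem~\ref{thm:unif} is a restatement of their criterion. They also give a countably additive formula for weakly compact convex hypotheses, and Klein and K\"ostenberger (2026) treat another restricted class. These testing theorems do not impose exactness. Even without exactness, Theorem~\ref{thm:power} extends the countably additive criterion from compact to analytic hypotheses, under its stated assumptions.

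Ramdas (2026) characterizes sequential testability through a countable cover of $\Q$, as we do in Theorem~\ref{thm:point}(d). Our condition (e) there is of Kreps--Yan type (Kreps, 1981). He and Cheng (2026) solved a different problem of ZRW, on the growth rate of e-power for a finite null.

The method of Section~\ref{sec:analytic}, which combines capacitability with medial limits, is due to Mokobodzki. He used it to separate mutually singular sets of measures; see Talagrand (1981) and Dellacherie and Meyer (1988). We adapt it to prescribed levels and equality constraints. Section~\ref{sec:medial} draws on ideas of Christensen (1974), Blackwell (1980) and Larson (2009).

\medskip\noindent\textbf{Notation.}
\begin{enumerate}
\item \emph{Measures.} For a finite signed measure $m$, we write $m(h)=\int h\dd m$. Its positive part is $m^+$ and its total variation norm is $\|m\|$. The distance $\dist$ between sets refers to this norm. A set is \emph{dominated} if its members are absolutely continuous with respect to one $R\in\Pi$.
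\item \emph{Hulls.} $\conv$, $\cone$ and $\spn$ consist of finite convex, nonnegative and linear combinations, with $\cone\emptyset=\{0\}$. Sums and differences of sets are taken elementwise.
\item \emph{Topology.} A bar denotes norm closure. We write $\cl$ for closure, among countably additive signed measures, in the \emph{setwise topology}: the weakest one making $m\mapsto m(h)$ continuous for all bounded Borel $h$. Borel and analytic subsets of $\Pi$ refer to the usual weak topology.
\end{enumerate}

\noindent\textbf{Outline of the paper.}
Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:arbitrary} treats arbitrary hypotheses, Section~\ref{sec:analytic} proves the power formula, and Section~\ref{sec:medial} shows that its assumptions are needed. Section~\ref{sec:summary} lists what remains open. Deferred proofs are in Appendices~\ref{app:A}--\ref{app:C}.

\section{Preliminaries on randomization and mixtures}\label{sec:prelim}

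A \emph{score} is a bounded statistic $h$ with $m(h)\le0$ for all $m\in\S$. Thus $P(h)=0$ on $\P$ in the exact problem, and $P(h)\le0$ on $\P$ in the general problem. The usual randomization of a test turns one score into a whole p-variable.

\begin{lemma}\label{lem:rand}
Let $\phi$ be a test and $\alpha\in(0,1)$. Define
\[
T(x,u)=\begin{cases}\alpha u/\phi(x)&\text{if }u<\phi(x),\\[2pt]
\alpha+(1-\alpha)\dfrac{u-\phi(x)}{1-\phi(x)}&\text{if }u\ge\phi(x).\end{cases}
\]
Under any $R\in\Pi$, the distribution function of $T$ is the piecewise linear function through $(0,0)$, $(\alpha,R(\phi))$ and $(1,1)$. In particular, if $\phi-\alpha$ is a score, then $T$ is an [exact] randomized p-variable. If $Q(\phi)>\alpha$, then $Q(T\le t)>t$ for all $t\in(0,1)$.
\end{lemma}

\begin{proof}
Given $x$, the probability of $\{T\le t\}$ is $t\phi(x)/\alpha$ for $t\le\alpha$, and $\phi(x)+(1-\phi(x))(t-\alpha)/(1-\alpha)$ for $t\ge\alpha$. Integrate over $x$.
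\end{proof}

As in ZRW, $(\P,\Q)$ is \emph{jointly atomless} if there are $R\in\Pi$ dominating $\P\cup\Q$ and a statistic $\xi$ that, under $R$, is atomless and independent of the family of all densities.

\begin{lemma}\label{lem:JA}
If $(\P,\Q)$ is jointly atomless, then there is a nonrandomized statistic with the same law as the $T$ of Lemma~\ref{lem:rand} under every member of $\P\cup\Q$.
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the $\sigma$-field generated by the densities. Let $V$ be the probability integral transform of $\xi$ under $R$, and let $\psi=\E^R[\phi\mid\mathcal G]$. The densities are $\mathcal G$-measurable. Hence, under each member of $\P\cup\Q$, the variable $V$ is uniform and independent of $\mathcal G$, and $\psi$ has the same mean as $\phi$. Substitute $(\psi,V)$ for $(\phi,u)$ in the definition of $T$.
\end{proof}

A \emph{prior} on $\A\subseteq\Pi$ is a Borel probability measure $\pi$ on $\Pi$ carried by a Borel subset of $\A$. We put
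\[
\mix\A=\Big\{\int P\,\pi(\mathrm dP):\ \pi\text{ is a prior on }\A\Big\}.
\]
This set is convex. If $\bar P$ is the mixture with prior $\pi$, then $\bar P(h)=\int P(h)\,\pi(\mathrm dP)$ for every bounded universally measurable $h$. To see this, squeeze $h$ between two Borel functions that agree $\bar P$-a.e.

\begin{lemma}\label{lem:dom}
Let $\A\subseteq\Pi$ be dominated by $R$. Then $\A$ is separable in norm, $\overline\A$ is analytic, and $\mix\overline\A\subseteq\overline{\conv\A}$. Moreover, $\cl C=\overline C$ for every convex $C\subseteq L^1(R)$.
\end{lemma}

\begin{proof}
The space $L^1(R)$ is separable, so $\overline\A$ is Polish in norm, and it maps continuously into $\Pi$. The space $L^1(R)$ is setwise closed and contains $\mix\overline\A$. Its dual consists of the bounded Borel functions modulo null sets. The last two claims therefore follow from the Hahn--Banach theorem.
\end{proof}

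\begin{definition}
A \emph{medial limit} is a linear functional $\Lambda$ on $\ell^\infty$ such that
\begin{enumerate}[(i)]
\item $\liminf z_n\le\Lambda(z)\le\limsup z_n$ for all $z\in\ell^\infty$;
\item $\Lambda$ is universally measurable on $[0,1]^\N$, and $\int\Lambda\dd\mu=\Lambda\big((\int z_n\dd\mu)_{n}\big)$ for every Borel probability measure $\mu$ on $[0,1]^\N$.
\end{enumerate}
\end{definition}

Mokobodzki proved that medial limits exist under the continuum hypothesis; see Meyer (1973).

\section{Arbitrary null and arbitrary alternative}\label{sec:arbitrary}

\subsection{Existence of exact and pivotal p/e-variables}

When $\Q$ is infinite, power against each alternative is weaker than power that is uniform over $\Q$. We characterize both.

\begin{theorem}\label{thm:point}
For arbitrary $\P$ and $\Q$, the following are equivalent:
\begin{enumerate}[(a)]
\item there is an [exact] nontrivial randomized p-variable;
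\item there is a [pivotal, exact] bounded nontrivial randomized e-variable;
\item there is an [exact] bounded nontrivial e-variable;
\item $\Q$ is a countable union of sets $\Q_n$ with $0\notin\cl(\conv\Q_n+\cone\Q-\S)$.
\end{enumerate}
If $\Q$ is dominated, they are also equivalent to
\begin{enumerate}[(a)]\setcounter{enumi}{4}
\item $\Q\cap\cl(\S-\cone\Q)=\emptyset$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:unif}
For arbitrary $\P$ and $\Q$, the following are equivalent:
\begin{enumerate}[(a)]
\item there is an [exact] randomized p-variable $T$ with $\inf_{Q\in\Q}Q(T\le t)>t$ for all $t\in(0,1)$;
\item there is a [pivotal, exact] bounded randomized e-variable $X$ with $\inf_{Q\in\Q}\E^Q[\log X]>0$;
\item there is an [exact] bounded e-variable $X$ with $\inf_{Q\in\Q}\E^Q[X]>1$;
\item $0\notin\cl(\conv\Q-\S)$.
\end{enumerate}
\end{theorem}

The proofs show that, under joint non-atomicity, the word ``randomized'' can be deleted from both theorems. If $\Q$ is a polytope, the two versions of (c) coincide. By compactness of $\Q$, all the conditions then reduce to $\Q\cap\cl\S=\emptyset$. If $\P$ is a polytope too, $\S$ is closed, and we recover the criteria of ZRW.

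ZRW also consider e-power that is positive at each alternative. For pivotal e-variables this turns out to force uniformity, apart from one degenerate case.

\begin{proposition}\label{prop:epower}
There is a pivotal, exact, bounded randomized e-variable with $\E^Q[\log X]>0$ for all $Q\in\Q$ if and only if one of the following holds:
\begin{enumerate}[(i)]
\item $0\notin\cl(\conv\Q-\spn\P)$;
\item some Borel set $N$ has $P(N)=0$ for all $P\in\P$ and $Q(N)>0$ for all $Q\in\Q$.
\end{enumerate}
\end{proposition}

\begin{example}
Let $\P=\{\mathrm N(\theta,1):\theta\in\mathbb Z\}$ and $\Q=\{\mathrm N(\theta,1):\theta\notin\mathbb Z\}$. The function $h(x)=e^{-2\pi^2}-\cos(2\pi x)$ has mean $e^{-2\pi^2}(1-\cos2\pi\theta)$ under $\mathrm N(\theta,1)$. So an exact nontrivial randomized p-variable exists. The conditions of Theorem~\ref{thm:unif} fail, because $\P\subseteq\overline\Q$.
\end{example}

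\begin{example}\label{ex:closures}
It is not enough to take closures in the criterion for polytopes. Fix distinct points $a,b,c,x_2,x_3,\dots$ in $\X=[0,1]$. Let $\P$ consist of $(\delta_a+\delta_b)/2$ and all $\delta_{x_n}$. Let $\Q$ consist of $\delta_a$ and
\[
Q_n=(1-n^{-1}-n^{-2})\delta_{x_n}+n^{-1}\delta_b+n^{-2}\delta_c,\qquad n\ge2.
\]
Suppose that $Q\in\overline{\spn\P}\cap\overline{\conv\Q}$. Then $Q(\{c\})=0$, so the weight of each $Q_n$ tends to zero along convex combinations approaching $Q$. It follows that $Q$ charges neither $b$ nor any $x_n$, that is, $Q=\delta_a$. This is impossible, since members of $\overline{\spn\P}$ give equal mass to $a$ and $b$. The two closures are therefore disjoint.

A score for the exact problem with positive mean on $\Q$ would satisfy $h(b)=-h(a)<0$ and $h(b)+h(c)/n>0$ for all $n\ge2$. So no exact nontrivial p-variable exists. Since $\Q$ is tight, this also shows that the last assertion of Theorem 6.7 of ZRW, on tight alternatives, fails as stated.
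\end{example}

\subsection{The conjecture for dominated hypotheses}

Conjecture 6.8 of ZRW concerns dominated, jointly atomless hypotheses. It asserts that a pivotal exact e-variable with $\inf_{Q\in\Q}\E^Q[\log X]>0$ exists if and only if $0$ is not in the norm closure of $\overline{\spn\P}+\overline{\conv\Q}$. This condition can be written as
\begin{equation}\label{eq:conj}
\dist(\conv\Q,\spn\P)>0.
\end{equation}

\begin{corollary}\label{cor:conj}
Let $(\P,\Q)$ be dominated and jointly atomless. Then \eqref{eq:conj} holds if and only if there is a \emph{bounded} pivotal exact e-variable with $\inf_{Q\in\Q}\E^Q[\log X]>0$. If $\Q$ is setwise compact, the word ``bounded'' can be deleted.
\end{corollary}

So the ``if'' half of the conjecture is true. The ``only if'' half is false in general.

\begin{example}\label{ex:unbounded}
Let $P$ be the standard exponential law on $(0,\infty)$, let $\P=\{P\}$, and let $X(x)=x$. Let $\Q$ consist of all absolutely continuous laws under which $\log X$ is integrable with mean at least $1$. Then $X$ is pivotal and exact, and its e-power is at least $1$ throughout $\Q$.

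Let $Q$ be any absolutely continuous law with compact support in $(0,\infty)$. Mix it, with weight $1/k$, with the uniform law on $[e^{k^2},e^{k^2}+1]$. The result lies in $\Q$ for large $k$. Thus $\Q$ is norm dense in the absolutely continuous laws, and \eqref{eq:conj} fails. Multiplying every law by $\U$ makes the pair jointly atomless and changes neither conclusion.
\end{example}

\subsection{On removing the randomization}

For polytopes, joint non-atomicity can be replaced by a condition that is also necessary.

\begin{theorem}\label{thm:poly}
Let $\P$ and $\Q$ be convex polytopes. A nonrandomized exact nontrivial p-variable exists if and only if every $P\in\P$ is atomless and $\Q\cap\spn\P=\emptyset$.
\end{theorem}

For infinite nulls, atomlessness does not suffice.

\begin{example}\label{ex:norand}
Let $\P$ be the set of absolutely continuous laws on $[0,1]$ with mean $1/2$, and let $\Q=\{Q\}$, where $Q$ has density $2x$. The score $x-1/2$ yields an exact nontrivial randomized p-variable.

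Now let $h$ be any score for the exact problem, and let $g$ be its residual after $L^2$ projection onto the affine functions. For small $\ee$, the density $1+\ee g$ belongs to $\P$. Hence $\int g^2=\int hg=0$, and $h$ is affine a.e. A nonrandomized exact p-variable $T$ would give the score $\one_{\{T\le1/2\}}-1/2$, which is not affine a.e. So none exists.
\end{example}

\section{Analytic null and analytic alternative}\label{sec:analytic}

Setwise closures are hard to compute, and without domination they cannot be replaced by norm closures.

\begin{example}\label{ex:dirac}
Let $\P=\{\U\}$ and $\Q=\{\delta_x:x\in[0,1]\}$. Then \eqref{eq:conj} holds. Condition (e) of Theorem~\ref{thm:point} holds too, as the scores $\one_{\{x\}}$ show. Yet no score is positive everywhere. The obstruction is that $\U\in\mix\Q$.
\end{example}

We show that mixtures are the only additional obstruction. Call a hypothesis \emph{regular} if it is analytic or dominated. This includes all Borel hypotheses, such as those defined by symmetry or by countably many moment constraints. Let $\Sm=\spn\mix\P$ in the exact problem and $\Sm=\cone\mix\P$ in the general problem, and put
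\[
\rho=\dist(\mix\Q,\Sm)\in[0,1].
\]
We work under either of two assumptions.
\begin{enumerate}
\item[(D)] The null $\P$ is dominated; in the general problem, it is enough that one of $\P$ and $\Q$ is. Statistics are Borel.
\item[(M)] A medial limit exists. Statistics, randomized or not, are universally measurable.
\end{enumerate}
The equivalences among (a)--(c) in Theorems~\ref{thm:point} and~\ref{thm:unif} hold, with the same proofs, for universally measurable statistics.

\begin{theorem}\label{thm:power}
Let $\P$ and $\Q$ be regular, and assume (D) or (M). For every $\alpha\in(0,1)$,
\begin{equation}\label{eq:power}
\max_T\ \inf_{Q\in\Q}Q(T\le\alpha)=\inf_{Q\in\mix\Q,\ m\in\Sm}\big\{\alpha\,m(\X)+(Q-m)^+(\X)\big\},
\end{equation}
where the maximum is over [exact] randomized p-variables and is attained. At $\alpha=1/2$ the common value is $(1+\rho)/2$. In particular, statements (a)--(c) of Theorem~\ref{thm:unif} hold if and only if $\rho>0$.
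\end{theorem}

In the general problem, $\rho>0$ is equivalent to $\dist(\mix\Q,\mix\P)>0$, because $\|Q-P\|\le2\|Q-sP\|$ for $P,Q\in\Pi$ and $s\ge0$. This is Kraft's criterion with mixtures in place of convex hulls.

Some regularity is needed. In Example~\ref{ex:dirac}, restrict $x$ to a Bernstein set. All mixtures are then discrete, so $\rho=1$. But a Bernstein set has outer measure one, so still no score is positive on it.

The next theorem is the version for power against each alternative.

\begin{theorem}\label{thm:pointTV}
Let $\P$ and $\Q$ be regular, assume (D) or (M), and put $\C=\Sm-\cone\mix\Q$.
\begin{enumerate}[(i)]
\item If $\Q$ is dominated, an [exact] nontrivial randomized p-variable exists if and only if $\Q\cap\overline\C=\emptyset$.
\item If $\Q$ is a countable union of analytic sets $\Q_n$ with $\dist(\mix\Q_n,\C)>0$, then such a p-variable exists. Under (D), the converse holds for every analytic $\Q$.
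\end{enumerate}
\end{theorem}

Both theorems rest on the following proposition.

\begin{proposition}\label{prop:dual}
Let $\A_1,\A_2,\A_3\subseteq\Pi$ be analytic with $\A_3\neq\emptyset$, and let $\alpha\in(0,1)$. Put
\[
\mathcal D=\cone\mix\A_1-\cone\mix\A_2,\qquad
v=\inf_{Q\in\mix\A_3,\ m\in\mathcal D}\big\{\alpha\,m(\X)+(Q-m)^+(\X)\big\}.
\]
If $\A_1$ or $\A_2\cup\A_3$ is dominated, there is a Borel test $\phi$ such that
\[
P(\phi)\le\alpha\ \text{ on }\A_1,\qquad P(\phi)\ge\alpha\ \text{ on }\A_2,\qquad P(\phi)\ge v\ \text{ on }\A_3.
\]
If a medial limit exists, a universally measurable test with these properties exists without any domination.
\end{proposition}

\begin{proof}
Tests are Borel in the first case and universally measurable in the second. Note that $\alpha\le v\le1$, since $m^+(\X)\ge\alpha m(\X)$ for every signed measure $m$ and since $0\in\mathcal D$. Let $A=\bigcup_{i=1}^3\{i\}\times\A_i$, an analytic subset of $\{1,2,3\}\times\Pi$. For a test $\phi$, define the slack $g_\phi$ on $A$ by
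\[
g_\phi(1,P)=\alpha-P(\phi),\qquad g_\phi(2,P)=P(\phi)-\alpha,\qquad g_\phi(3,P)=P(\phi)-v.
\]
We must find $\phi$ with $g_\phi\ge0$ on $A$.

\emph{Step 1: for any tests $\phi_1,\phi_2,\dots$, there is a test $\phi$ with}
\begin{equation}\label{eq:limit}
g_\phi\ge\liminf_{n\to\infty}g_{\phi_n}\quad\text{on }A.
\end{equation}
If $\Lambda$ is a medial limit, let $\phi(x)=\Lambda((\phi_n(x))_n)$. Apply the definition of $\Lambda$ to the law of $(\phi_n)_n$ under an arbitrary $P\in\Pi$. It shows that $\phi$ is $P$-measurable and that $P(\phi)=\Lambda((P(\phi_n))_n)$. This gives \eqref{eq:limit}.

Suppose instead that $R$ dominates $\A_1$ or $\A_2\cup\A_3$. By weak compactness in $L^2(R)$ and Mazur's lemma, there are $\psi_n\in\conv\{\phi_k:k\ge n\}$ that converge $R$-a.e. Clearly $\liminf g_{\psi_n}\ge\liminf g_{\phi_n}$. If $R$ dominates $\A_1$, take $\phi=\limsup\psi_n$. Then \eqref{eq:limit} follows from dominated convergence on $\A_1$ and from the reverse Fatou lemma on $\A_2\cup\A_3$. Otherwise take $\phi=\liminf\psi_n$, and use Fatou's lemma on $\A_1$ and dominated convergence on $\A_2\cup\A_3$.

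\emph{Step 2: for each nonempty compact $K\subseteq A$ and $\ee>0$, there is a continuous test $\phi$ with $g_\phi>-\ee$ on $K$.}
Let $\pi$ be a probability measure on $K$. Splitting $\pi$ over the three parts of $A$ gives $t\ge0$, $Q\in\mix\A_3$ and $m\in\mathcal D$ such that, for every test $\phi$,
\[
\int g_\phi\dd\pi=(tQ-m)(\phi)+\alpha\,m(\X)-tv.
\]
By the Hahn decomposition, regularity of measures and Urysohn's lemma, the supremum over continuous tests equals
\[
(tQ-m)^+(\X)+\alpha\,m(\X)-tv.
\]
For $t>0$, this is nonnegative by the definition of $v$, applied to $m/t$. For $t=0$, it is nonnegative because $(-m)^+(\X)\ge-\alpha m(\X)$.

The probability measures on $K$ form a compact convex set. For continuous $\phi$, the integral $\int g_\phi\dd\pi$ is continuous in $\pi$, and it is affine in each of $\phi$ and $\pi$. The minimax theorem of Fan (1953) therefore gives
\[
\sup_{\phi\text{ continuous}}\ \min_Kg_\phi=\min_\pi\sup_{\phi\text{ continuous}}\int g_\phi\dd\pi\ge0.
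\]

\emph{Step 3: passing from compact to analytic sets.}
Fix $\ee>0$. Call $B\subseteq A$ \emph{feasible} if some test has $g_\phi\ge-\ee$ on $B$. By Step 1, the union of an increasing sequence of feasible sets is feasible.

Suppose that $A$ is not feasible, and write $A=f(\N^\N)$ with $f$ continuous. We can then choose $k_1,k_2,\dots$ successively so that no $f(N_j)$ is feasible, where
\[
N_j=\{\omega\in\N^\N:\ \omega_i\le k_i\text{ for all }i\le j\}.
\]
The set $N=\bigcap_jN_j$ is compact. Step 2, applied to $f(N)$, gives a continuous test $\phi$ for which the open set $O=\{g_\phi\circ f>-\ee\}$ contains $N$.

The set $O$ contains some $N_j$. Otherwise, choose points $\omega^{(j)}\in N_j\setminus O$. Each coordinate of this sequence is bounded, so a subsequence converges to a point of $N\setminus O$, which is impossible. Thus some $f(N_j)$ is feasible, a contradiction.

Hence, for each $n$, there is a test with $g_{\phi_n}\ge-1/n$ on $A$. One more application of Step 1 completes the proof.
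\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
Given $T$, let $\phi(x)=\U\{u:T(x,u)\le\alpha\}$. Then $m(\phi)\le\alpha m(\X)$ for all $m\in\Sm$. For $Q\in\mix\Q$, it follows that
\[
\inf_{Q'\in\Q}Q'(T\le\alpha)\le Q(\phi)=m(\phi)+(Q-m)(\phi)\le\alpha\,m(\X)+(Q-m)^+(\X).
\]

For the reverse inequality, replace each dominated hypothesis by its norm closure. By Lemma~\ref{lem:dom} and norm continuity, the closure is analytic and the right side of \eqref{eq:power} is unchanged. Apply Proposition~\ref{prop:dual} with $\A_1=\P$ and $\A_3=\Q$. Take $\A_2=\P$ in the exact problem and $\A_2=\emptyset$ in the general problem, so that $\mathcal D=\Sm$. Lemma~\ref{lem:rand} turns the resulting test into a p-variable attaining \eqref{eq:power}.

Finally, we have the identity
\begin{equation}\label{eq:half}
\tfrac12m(\X)+(Q-m)^+(\X)=\tfrac12+\tfrac12\|Q-m\|,
\end{equation}
which gives the value at $\alpha=1/2$. If $\rho>0$, the p-variable just constructed satisfies Theorem~\ref{thm:unif}(a). Conversely, that statement at $t=1/2$ forces $\rho>0$.
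\end{proof}

For a nondominated null and a dominated alternative, the condition $\rho>0$ also has a meaning that needs neither medial limits nor non-Borel statistics.

\begin{corollary}\label{cor:ae}
Let $\P$ be analytic and $\Q$ dominated. Then $\dist(\mix\Q,\spn\mix\P)>0$ if and only if the following holds. For every prior $\pi$ on $\P$, there is a Borel randomized p-variable $T$ for all of $\P$ that is uniform under $\pi$-a.e.\ $P$ and satisfies $\inf_{Q\in\Q}Q(T\le1/2)>1/2$.
\end{corollary}

\section{On the necessity of medial limits}\label{sec:medial}

One example shows that (M) cannot be dispensed with. Let $\X=[-1,1]^\N$ with coordinates $Z_1,Z_2,\dots$, let $\one=(1,1,\dots)$, and consider
\begin{equation}\label{eq:example}
\P=\{P\in\Pi:\ |\E^P[Z_n]|\le1/n\text{ for all }n\},\qquad\Q=\{\delta_\one\}.
\end{equation}
The null is convex and weakly compact, and $\mix\P=\P$. For $m\in\spn\P$ we have $\|\delta_\one-m\|\ge|1-m(Z_n)|\to1$. So $\rho=1$, the largest possible value.

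The \emph{filter dichotomy} is the following statement. Let $\mathcal H$ be a proper filter on $\N$ containing the cofinite sets. Then there is a finite-to-one map $f:\N\to\N$ such that $f(\mathcal H)=\{B:f^{-1}(B)\in\mathcal H\}$ is either an ultrafilter or the cofinite filter. This statement is consistent with ZFC, if ZFC is consistent (Blass and Laflamme, 1989).

\begin{theorem}\label{thm:sharp}
For the hypotheses \eqref{eq:example}, the following hold.
\begin{enumerate}[(i)]
\item There is no Borel exact nontrivial randomized p-variable.
\item There is a universally measurable exact randomized p-variable with $\delta_\one(T\le1/2)=1$ if and only if a medial limit exists.
\item Under the filter dichotomy, there is no universally measurable exact nontrivial randomized p-variable.
\end{enumerate}
\end{theorem}

By (ii), the validity of \eqref{eq:power} for all analytic hypotheses and universally measurable exact p-variables is \emph{equivalent} to the existence of a medial limit. By (iii) and Theorem~\ref{thm:power}, the qualitative criterion $\rho>0$ for such p-variables can be neither proved nor refuted in ZFC, if ZFC is consistent. This is so even for a weakly compact convex null and a simple alternative.

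Exactness is the source of the difficulty. In the general problem, $\liminf_nZ_n$ is a Borel score for \eqref{eq:example} by Fatou's lemma, and it equals $1$ at $\one$.

\section{Summary}\label{sec:summary}

Once randomization is allowed, exact p-variables and bounded pivotal e-variables are governed by linear separation, for all hypotheses. For analytic hypotheses, this separation can be measured in total variation between mixtures, and it gives the optimal power. This holds unconditionally for a dominated null. For all analytic nulls, it holds precisely when medial limits exist.

Three questions remain open. First, we do not characterize unbounded pivotal e-variables against noncompact alternatives; Example~\ref{ex:unbounded} shows that they obey a different criterion. Second, we do not characterize nonrandomized p-variables for infinite hypotheses that are not jointly atomless; see Example~\ref{ex:norand}. Third, when neither hypothesis is dominated, Theorem~\ref{thm:point}(d) is necessary and sufficient, but we prove only the sufficiency of its total variation form in Theorem~\ref{thm:pointTV}(ii).

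\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}
Blackwell, D. (1980). There are no Borel SPLIFs. \emph{Ann. Probab.} \textbf{8}, 1189--1190.

Blass, A. and Laflamme, C. (1989). Consistency results about filters and the number of inequivalent growth types. \emph{J. Symbolic Logic} \textbf{54}, 50--56.

Christensen, J. P. R. (1974). \emph{Topology and Borel Structure}. North-Holland.

Dellacherie, C. and Meyer, P.-A. (1988). \emph{Probabilities and Potential C}. North-Holland.

Dvoretzky, A., Wald, A. and Wolfowitz, J. (1951). Relations among certain ranges of vector measures. \emph{Pacific J. Math.} \textbf{1}, 59--74.

Fan, K. (1953). Minimax theorems. \emph{Proc. Natl. Acad. Sci. USA} \textbf{39}, 42--47.

He, H. and Cheng, G. (2026). Asymptotically lossless exact and pivotal e-values. arXiv:2609.27923.

Kechris, A. S. (1995). \emph{Classical Descriptive Set Theory}. Springer.

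Klein, I. and K\"ostenberger, G. (2026). Can the $L^1$-$L^\infty$ duality be restored for non-dominated families of probability measures? arXiv:2605.04912.

Kraft, C. (1955). Some conditions for consistency and uniform consistency of statistical procedures. \emph{Univ. California Publ. Statist.} \textbf{2}, 125--141.

Kreps, D. M. (1981). Arbitrage and equilibrium in economies with infinitely many commodities. \emph{J. Math. Econom.} \textbf{8}, 15--35.

Larson, P. B. (2009). The filter dichotomy and medial limits. \emph{J. Math. Log.} \textbf{9}, 159--165.

Larsson, M., Ruf, J. and Ramdas, A. (2026). A complete characterization of testable hypotheses. arXiv:2601.05217.

Meyer, P.-A. (1973). Limites m\'ediales, d'apr\`es Mokobodzki. \emph{S\'eminaire de Probabilit\'es VII}, Lecture Notes in Math. \textbf{321}, 198--204.

Ramdas, A. (2026). A complete characterization of sequential testability and change detectability in i.i.d.\ models. arXiv:2609.05752.

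Rudloff, B. and Karatzas, I. (2010). Testing composite hypotheses via convex duality. \emph{Bernoulli} \textbf{16}, 1224--1239.

Talagrand, M. (1981). Separation of orthogonal sets of measures (results of G.~Mokobodzki). \emph{Abstracta, 9th Winter School on Abstract Analysis}, 173--175.

Zhang, Z., Ramdas, A. and Wang, R. (2024). On the existence of powerful p-values and e-values for composite hypotheses. \emph{Ann. Statist.} \textbf{52}, 2241--2267. arXiv:2305.16539.
\par\endgroup

\appendix

\section{Proof of results from Section~\ref{sec:arbitrary}}\label{app:A}

The setwise topology is locally convex, and its continuous linear functionals are the maps $m\mapsto m(h)$ with $h$ bounded and Borel. We use the Hahn--Banach separation theorem in this topology.

\begin{proof}[Proof of Theorem~\ref{thm:point}]
We show that each condition is equivalent to
\begin{equation}\label{eq:score}
\text{there is a score $h$ with $Q(h)>0$ for all $Q\in\Q$.}
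\end{equation}
For (a)$\Rightarrow$(b), take $X=2-2T$. Then $\E^R[X]=2\int_0^1R(T\le t)\dd t$ for every $R$. If $Q(T\le t)>t$ at one point, the same holds on an interval, so $X$ is nontrivial. For (b)$\Rightarrow$(c), integrate out $u$. For (c)$\Rightarrow$\eqref{eq:score}, take $h=X-1$. For \eqref{eq:score}$\Rightarrow$(a), scale $h$ so that $|h|\le1/2$, and apply Lemma~\ref{lem:rand} to $\phi=1/2+h$ with $\alpha=1/2$. Under joint non-atomicity, Lemma~\ref{lem:JA} makes $T$, and hence $X$, nonrandomized.

Assume \eqref{eq:score}, and let $\Q_n=\{Q\in\Q:Q(h)\ge1/n\}$. Then $m(h)\ge1/n$ on $\conv\Q_n+\cone\Q-\S$, which gives (d). Also $m(h)\le0$ on $\cl(\S-\cone\Q)$, which gives (e).

Assume (d), and discard any empty $\Q_n$. Separation gives $h_n$ with $|h_n|\le1$ such that $m(h_n)$ is bounded below by a positive constant on $\conv\Q_n+\cone\Q-\S$. Since $\S$ and $\cone\Q$ are cones, $h_n$ is a score, its mean is nonnegative on $\Q$, and its mean is positive on $\Q_n$. Then $h=\sum_n2^{-n}h_n$ satisfies \eqref{eq:score}.

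Assume (e), with $\Q$ dominated. Separate each $Q_0\in\Q$ from the closed convex cone $\cl(\S-\cone\Q)$. This gives a score $h_{Q_0}$, bounded by $1$, whose mean is nonnegative on $\Q$ and positive at $Q_0$. The sets $\{Q:Q(h_{Q_0})>0\}$ are norm open and cover the separable set $\Q$. So countably many of them cover $\Q$, and we sum the corresponding scores as before.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unif}]
Assume (a). Put $Y=2\cdot\one_{\{T\le1/2\}}-1$ and $c=\inf_{Q\in\Q}\E^Q[Y]\in(0,1]$. Then $X=1+cY/2$ is a [pivotal, exact] bounded e-variable. Since $\log(1+y)\ge y-y^2$ for $|y|\le1/2$, we get $\E^Q[\log X]\ge c^2/4$ on $\Q$. This gives (b).

For (b)$\Rightarrow$(c), use Jensen's inequality and integrate out $u$. Statement (c) gives a score $h=X-1$ with $\inf_{Q\in\Q}Q(h)>0$, and any such score gives (a) by Lemma~\ref{lem:rand}. Finally, since $\S$ is a cone, these scores are exactly the bounded Borel $h$ for which $m(h)$ is bounded below by a positive constant on $\conv\Q-\S$. By separation, one exists if and only if (d) holds. Lemma~\ref{lem:JA} again removes the randomization under joint non-atomicity.
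\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:epower}]
Under (i), use Theorem~\ref{thm:unif}. Under (ii), take $X=1+\one_N$.

Conversely, let $F$ be the null law of $X$. If $F=\delta_1$, the set $N=\{x:\U\{u:X(x,u)\ne1\}>0\}$ satisfies (ii). Otherwise $\int\log y\,F(\mathrm dy)<0$ by strict concavity. So $c=\int\max\{\log y,-k\}\,F(\mathrm dy)$ is negative for some $k$. The bounded function
\[
h(x)=\int_0^1\max\{\log X(x,u),-k\}\dd u-c
\]
has mean zero on $\P$ and mean at least $-c>0$ on $\Q$. This gives (i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conj}]
By Lemma~\ref{lem:dom}, \eqref{eq:conj} is condition (d) of Theorem~\ref{thm:unif} for the exact problem. The first claim follows from that theorem and Lemma~\ref{lem:JA}.

Now let $\Q$ be setwise compact, and let $X$ be pivotal and exact with positive e-power on $\Q$. The setwise open sets $\{Q:\E^Q[X\wedge k]>1\}$ increase with $k$ and cover $\Q$. By compactness, $\min_{Q\in\Q}\E^Q[X\wedge k]>1$ for some $k$. By pivotality, $c=\E^P[X\wedge k]\le1$ does not depend on $P\in\P$. So $X\wedge k-c$ is a score with uniformly positive mean on $\Q$, and \eqref{eq:conj} follows.
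\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
A measure with an atom cannot make a statistic uniform, and the span condition is necessary by Theorem~\ref{thm:point}.

For sufficiency we use Lyapunov's theorem in the following form (Dvoretzky, Wald and Wolfowitz, 1951). Given finitely many finite atomless measures $\mu_i$ and a test $\phi$, there is a set $B$ with $\mu_i(B)=\mu_i(\phi)$ for all $i$.

Theorem~\ref{thm:unif} gives a test $\phi$ with $P(\phi)=1/2$ on $\P$ and $Q(\phi)>1/2$ on $\Q$. Let $D$ be the countable set of atoms of the vertices of $\Q$. It is null for $\P$. Let the $\mu_i$ be the restrictions to $D^c$ of the vertices of both polytopes, and choose $B\subseteq D^c$ as above. Put $B'=D^c\setminus B$.

By Lyapunov's theorem, we can repeatedly bisect $B$ and $B'$, simultaneously for all the $\mu_i$. The successive halves define the binary digits of a function $V:D^c\to[0,1]$ with $\mu_i(C\cap\{V\le t\})=t\mu_i(C)$ for $C\in\{B,B'\}$ and $t\in[0,1]$. Set $T=0$ on $D$, $T=V/2$ on $B$, and $T=(1+V)/2$ on $B'$.

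Each $P\in\P$ has $P(B)=P(B')=1/2$, so $T$ is exact. Under $Q\in\Q$, the distribution function of $T$ is piecewise linear through $(0,Q(D))$, $(1/2,Q(B\cup D))$ and $(1,1)$. Since $Q(B\cup D)\ge Q(\phi)>1/2$, the p-variable $T$ is nontrivial.
\end{proof}

\section{Proof of results from Section~\ref{sec:analytic}}\label{app:B}

\begin{proof}[Proof of Theorem~\ref{thm:pointTV}]
The p-variable exists if and only if \eqref{eq:score} holds in the relevant class of statistics.

Suppose that $h$ satisfies \eqref{eq:score} and $|h|\le1$. Then $m(h)\le0$ on $\overline\C$, so $\Q\cap\overline\C=\emptyset$. If $h$ is Borel and $\Q$ is analytic, the sets $\Q_n=\{Q\in\Q:Q(h)\ge1/n\}$ are analytic, and $\dist(\mix\Q_n,\C)\ge1/n$. This proves both necessity claims.

For sufficiency, let $\Q'\subseteq\Q$ be nonempty and analytic with $r=\dist(\mix\Q',\C)>0$. Apply Proposition~\ref{prop:dual} with $\alpha=1/2$, $\A_1=\P$ and $\A_3=\Q'$. Take $\A_2=\P\cup\Q$ in the exact problem and $\A_2=\Q$ in the general problem. In $\A_1$ and $\A_2$, each dominated hypothesis is first replaced by its norm closure. Under (D), one of $\A_1$ and $\A_2\cup\A_3$ is dominated, as required.

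By Lemma~\ref{lem:dom}, $\mathcal D\subseteq\overline\C$. Hence $v\ge(1+r)/2$ by \eqref{eq:half}. So $\phi-1/2$ is a score, bounded by $1/2$, whose mean is nonnegative on $\Q$ and at least $r/2$ on $\Q'$.

For (ii), take $\Q'=\Q_n$ and sum these scores with weights $2^{-n}$. For (i), let $\Q'$ range over the singletons in $\Q$, extract a countable subfamily as in the proof of Theorem~\ref{thm:point}, and sum.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ae}]
Let $\rho$ be the distance in the statement. Suppose that $\rho>0$, and let $\bar P$ be the mixture with prior $\pi$. Apply Proposition~\ref{prop:dual} with $\alpha=1/2$, $\A_1=\P$, $\A_2=\{\bar P\}$ and $\A_3=\overline\Q$. The set $\A_2\cup\A_3$ is dominated, so the test $\phi$ is Borel. Since $\mathcal D\subseteq\spn\mix\P$, we have $v\ge(1+\rho)/2$. From $P(\phi)\le1/2$ on $\P$ and $\bar P(\phi)\ge1/2$, we get $P(\phi)=1/2$ for $\pi$-a.e.\ $P$. Now use Lemma~\ref{lem:rand}.

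Suppose that $\rho=0$. Choose $Q_k\in\mix\Q$ and $m_k\in\spn\mix\P$ with $\|Q_k-m_k\|\to0$. The $m_k$ involve countably many priors; let $\pi$ be a convex combination of them with positive weights. If $T$ existed for this $\pi$, then $h(x)=\U\{u:T(x,u)\le1/2\}-1/2$ would satisfy $m_k(h)=0$ for all $k$ and $\inf_kQ_k(h)>0$. This is a contradiction.
\end{proof}

\section{Proof of results from Section~\ref{sec:medial}}\label{app:C}

\begin{lemma}\label{lem:linear}
Let $h$ be a universally measurable score for the exact problem \eqref{eq:example}. Then $h$ is the restriction to $\X$ of a linear functional $\Lambda$ on $\ell^\infty$ of norm $\sup|h|$ that vanishes on finitely supported sequences. Moreover, $\mu(h)=h(b_\mu)$ for all $\mu\in\Pi$, where $b_\mu=(\E^\mu[Z_n])_n$.
\end{lemma}

\begin{proof}
The measure $(\mu+\delta_{-b_\mu})/2$ has all coordinate means zero, so it lies in $\P$. Hence $\mu(h)=-h(-b_\mu)$. Taking $\mu$ to be a point mass shows that $h$ is odd, and therefore $\mu(h)=h(b_\mu)$. Taking two-point measures shows that $h$ is affine. An odd affine function on the unit ball of $\ell^\infty$ extends to a linear functional of norm $\sup|h|$. If $e_n$ is the $n$th unit vector, then $\delta_{e_n/n}\in\P$, so $\Lambda(e_n)=0$.
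\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(ii) If a medial limit exists, Theorem~\ref{thm:power} with $\rho=1$ gives $T$. Conversely, given $T$, the score $h(x)=2\,\U\{u:T(x,u)\le1/2\}-1$ satisfies $|h|\le1$ and $h(\one)=1$. The functional $\Lambda$ of Lemma~\ref{lem:linear} then has $\|\Lambda\|=\Lambda(\one)=1$, so it is positive. It vanishes on finitely supported sequences, so it lies between $\liminf$ and $\limsup$. By the last assertion of the lemma, it is a medial limit.

For (i) and (iii), suppose that the p-variable exists. By \eqref{eq:score}, there is a score $h$ with $h(\one)>0$, Borel in (i) and universally measurable in (iii). By Lemma~\ref{lem:linear}, $\nu(B)=h(\one_B)$ defines a bounded finitely additive signed measure on the subsets of $\N$. It vanishes on finite sets, and $\nu(\N)>0$. We view $\nu$ as a function on $\{0,1\}^\N$.

(i) The function $\nu$ is Borel and invariant under changes of finitely many coordinates. By the topological zero--one law (Kechris, 1995, Theorem 8.47), it equals a constant $c$ on a comeager set $G$.

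For $k\in\{2,3\}$ and $i\le k$, the map $w\mapsto w^{-1}(i)$ from $\{1,\dots,k\}^\N$ to $\{0,1\}^\N$ is continuous and open. So the preimage of $G$ under it is comeager. By Baire's theorem, $\N$ can therefore be partitioned into $k$ members of $G$. Hence $2c=\nu(\N)=3c$, contradicting $\nu(\N)>0$.

(iii) We adapt the argument of Larson (2009) to a signed measure. Let $|\nu|$ be the variation of $\nu$, and let $\mathcal H=\{B:|\nu|(B^c)=0\}$. This is a proper filter containing the cofinite sets. Let $f$ be given by the filter dichotomy.

Take an uncountable family of infinite sets $B_t\subseteq\N$ with pairwise finite intersections. The sets $f^{-1}(B_t)$ also have pairwise finite intersections, so only countably many of them have positive $|\nu|$-measure. Thus $B_t^c\in f(\mathcal H)$ for some $t$, and $f(\mathcal H)$ is not the cofinite filter. It is therefore a nonprincipal ultrafilter.

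Consequently $\nu(f^{-1}(B))$ equals $\nu(\N)$ when $B\in f(\mathcal H)$, and equals $0$ otherwise. The map $B\mapsto f^{-1}(B)$ is continuous, so $f(\mathcal H)$ is universally measurable. Under fair coin tossing it is a tail event, and it has probability $1/2$ because complementation exchanges it with its complement. This contradicts Kolmogorov's zero--one law.
\end{proof}

\end{document}
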